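\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bbm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ham}{\mathbf{H}}
\newcommand{\free}{\textup{free}}
\newcommand{\Fext}{\mathcal{F}_{\textup{ext}}}

\begin{document}
\title[]{A short proof of Brownian regularity for the KPZ line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu \cite{Wu21} proved that an event of probability $\varepsilon$ for a Brownian bridge has probability at most $D\varepsilon\exp(D(\log\varepsilon^{-1})^{5/6})$ for the bridge part of a curve of the scaled KPZ line ensemble, uniformly in time. We give a proof of about one page, which uses only the Gibbs property and one-point tail bounds. One bridge can be exchanged for any other without decreasing the Boltzmann weight, provided the top curves are lifted at the same time, and the Cameron--Martin formula gives the cost of the lift. The argument improves $5/6$ to $3/4$ and also yields the comparison with Brownian motion.
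\end{abstract}
\maketitle

\section{Introduction}
The KPZ line ensemble of Corwin and Hammond \cite{CH16} is a sequence of random continuous curves whose first member is the narrow wedge solution of the Kardar--Parisi--Zhang (KPZ) equation at a fixed time. Its Gibbs property says that, inside a bounded region, the curves are Brownian bridges reweighted by a penalty for being out of order. Each curve is therefore locally absolutely continuous with respect to Brownian motion.

Applications often need a quantitative statement: an event that is rare for a Brownian bridge should be almost as rare for a curve of the ensemble. Hammond \cite{Ham} proved this for the Airy line ensemble by introducing the jump ensemble, and Wu \cite{Wu21} proved it for the KPZ line ensemble with a soft version of that construction. The purpose of this paper is to derive Wu's theorem from a single change of variables.

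\subsection{The KPZ equation and the KPZ line ensemble}
The KPZ equation \cite{KPZ} is
\[
\partial_t\mathcal H=\tfrac12\partial_x^2\mathcal H+\tfrac12(\partial_x\mathcal H)^2+\xi,
\]
where $\xi$ is a space-time white noise. Its narrow wedge solution is $\log\mathcal Z_1$, where $\mathcal Z_1$ solves $\partial_t\mathcal Z=\frac12\partial_x^2\mathcal Z+\mathcal Z\xi$ from a delta mass at the origin. O'Connell and Warren \cite{OW} extended $\mathcal Z_1$ to the partition functions $\mathcal Z_n(t,x)$ of $n$ non-intersecting continuum polymers, with $\mathcal Z_0=1$. By \cite{Nic}, the ensemble of \cite{CH16} is
\[
\mathcal H^t_n(x)=\log\frac{\mathcal Z_n(t,x)}{\mathcal Z_{n-1}(t,x)}+\log\big(t^{1-n}(n-1)!\big),\qquad n\in\N,\ x\in\R;
\]
see also \cite[Section 1.1]{DS}.

\begin{definition}
For $t\geq1$, the scaled KPZ line ensemble is
\[
\mathfrak H^t_n(x):=t^{-1/3}\Big(\mathcal H^t_n(t^{2/3}x)+\frac t{24}+(n-1)\log t^{2/3}\Big).
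\]
\end{definition}

The curves in \cite{Wu21} differ from these by deterministic additive constants. Such constants have no effect on the two theorems below.

\subsection{Main result}
For a continuous function $f$, let $f^{[a,b]}$ be its bridge part on $[a,b]$, that is, $f|_{[a,b]}$ minus the affine function that agrees with $f$ at $a$ and $b$. Let $C_{0,0}([0,s])$ be the space of continuous functions vanishing at $0$ and $s$. We write $\|\cdot\|$ for the supremum norm and $\mu$ for the law of a standard Brownian bridge on $[0,s]$.

\begin{theorem}\label{thm:main}
Let $k\in\N$ and $s>0$. There is a constant $D=D(k,s)$ such that, for every $t\geq1$ and every Borel set $A\subset C_{0,0}([0,s])$,
\begin{equation}\label{eq:density}
\bP\big(\mathfrak H_k^{t,[0,s]}\in A\big)\leq D\int_A e^{D\|w\|^{3/2}}\,\mu(dw).
\end{equation}
Moreover, if $\varepsilon=\mu(A)>0$, then
\begin{equation}\label{eq:main}
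\bP\big(\mathfrak H_k^{t,[0,s]}\in A\big)\leq D\varepsilon\exp\big(D(\log\varepsilon^{-1})^{3/4}\big).
\end{equation}
\end{theorem}

The main theorem of \cite{Wu21} is \eqref{eq:main} with exponent $5/6$, for $s\geq1$ and $\varepsilon\leq e^{-s^3}$. In that range $\log\varepsilon^{-1}\geq1$, so Theorem~\ref{thm:main} contains it.

Wu also asked whether the bridge can be replaced by Brownian motion. A small change in the proof shows that it can. Let $\mu_0$ be Wiener measure on the space $C_0([0,s])$ of continuous functions vanishing at $0$.

\begin{theorem}\label{thm:BM}
Theorem~\ref{thm:main} remains true when $\mathfrak H_k^{t,[0,s]}$, $C_{0,0}([0,s])$ and $\mu$ are replaced by $(\mathfrak H^t_k-\mathfrak H^t_k(0))|_{[0,s]}$, $C_0([0,s])$ and $\mu_0$.
\end{theorem}

For the Airy line ensemble, the comparison with Brownian motion is due to Calvert, Hammond and Hegde \cite{CHH}. Dauvergne \cite{Dau} later gave a shorter proof, based on inverse moments of the non-intersection probability, and showed that the density is in fact bounded. We do not claim boundedness here. For the KPZ line ensemble, Wu \cite{Wu24} used log-concavity to obtain Gaussian bounds on increments and on the modulus of continuity; these concern particular events rather than arbitrary Borel sets.

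\subsection{The Gibbs property and the high jump difficulty}
Given the boundary data of a region, the conditional probability of an event $\mathsf A$ has the form
\[
\E_\free[\mathbbm 1_{\mathsf A}W]/Z,\qquad Z=\E_\free[W],
\]
where $\E_\free$ refers to independent Brownian bridges and $W\leq1$ is the Boltzmann weight. The direct approach bounds the numerator by $\varepsilon$ and seeks a lower bound for $Z$ outside an event of probability $\varepsilon$. At that level of confidence the available bound on $Z$ is only a power of $\varepsilon$, because the bridges must climb over a parabola on a long interval. This is the high jump difficulty of \cite{Ham}. It is overcome in \cite{Wu21} by placing an auxiliary ensemble between the free bridges and the true curves. That ensemble is built from concave majorants, stopping domains and sets of poles, and it requires separation estimates for its curves.

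\subsection{Exchanging bridges by a lift}
We never estimate $Z$. Let $w$ and $w'$ be two possible bridge parts of the $k$th curve on $[0,s]$, both of norm at most $M$. Replace $w$ by $w'$, raise the $k$th curve by $2M$, and raise the curves above it by $4M$. Let the lift decrease linearly to zero over a distance $T$ on each side. No gap between consecutive curves shrinks, so $W$ does not decrease, whether or not the curves were in order.

By the Cameron--Martin formula, the lift costs the exponential of a linear function of the curves at four points. After division by $Z$, this cost becomes an expectation for the line ensemble itself, and one-point tail bounds control it. For $T=\sqrt M$ it is at most $De^{DM^{3/2}}$. A set of Brownian probability $\varepsilon$ calls for $M$ of order $(\log\varepsilon^{-1})^{1/2}$, which explains the exponent $3/4$.

Several ingredients have precedents. Splitting a curve into a bridge part and a remainder is basic to \cite{Ham}. Staggered translations, paid for by a ratio of Gaussian densities, are used to separate curves in \cite[Section 5.3]{Wu21}, following \cite{Ham}; related estimates appear in \cite{Dau}. The width $\sqrt M$ and the cost $M^{3/2}$ are those of the tangent picture in \cite{GH,Dau}. The step that shortens the proof is to use the translation to compare two arbitrary bridges directly, and then to average its cost over all boundary data.

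\subsection{Outline}
Section~\ref{sec:Gibbs} states the inputs. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:BM} proves Theorem~\ref{thm:BM}. The one-point bounds for the lower curves are known, but we derive them from the bound for the top curve in Appendix~\ref{sec:tail}. Thus the only facts about the ensemble that we take on trust are its Gibbs property and the one-point tails of the KPZ equation.

\subsection{Notation}
We write $\cL=\mathfrak H^t$. The letter $D$ denotes a positive constant that may change from line to line and may depend on $k$ and $s$, but never on $t$. Events are written in the font $\mathsf E$.

\section{$\Ham$-Brownian Gibbs property}\label{sec:Gibbs}

\subsection{The Gibbs property and one-point tails}
Let $\Ham_t(x)=e^{t^{1/3}x}$. Fix $k\in\N$ and $a<b$, and let $\Fext=\Fext(k;a,b)$ be the $\sigma$-field generated by the values $\cL_j(x)$ with $(j,x)\notin\{1,\dots,k\}\times(a,b)$. Given $\Fext$, let $\bP_\free$ be the law of independent Brownian bridges $B=(B_1,\dots,B_k)$ on $[a,b]$, with diffusion parameter one, where $B_j$ runs from $\cL_j(a)$ to $\cL_j(b)$. For continuous $f=(f_1,\dots,f_k)$, set
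\[
W(f):=\exp\Big(-\sum_{j=1}^k\int_a^b\Ham_t\big(f_{j+1}(x)-f_j(x)\big)\,dx\Big),\qquad f_{k+1}:=\cL_{k+1},
\]
and let $Z:=\E_\free[W(B)]>0$. The following is the Gibbs property of $\mathcal H^t$, whose Hamiltonian is $e^x$, after rescaling.

\begin{proposition}[\cite{CH16,Nic}]
For every Borel function $F\geq0$, almost surely,
\begin{equation}\label{eq:Gibbs}
\E\big[F\big((\cL_1,\dots,\cL_k)|_{[a,b]}\big)\,\big|\,\Fext\big]=Z^{-1}\,\E_\free[F(B)W(B)].
\end{equation}
\end{proposition}

\begin{proposition}\label{pro:tail}
For every $k\in\N$ there is $D_0=D_0(k)$ such that, for all $t\geq1$, $j\leq k$, $x\in\R$ and $K\geq0$,
\begin{equation}\label{eq:tail}
\bP\big(|\cL_j(x)+x^2/2|\geq K\big)\leq D_0e^{-K^{3/2}/D_0}.
\end{equation}
\end{proposition}

For $k=1$, this follows from the tail bounds of Corwin and Ghosal, \cite[Theorem 1.1]{CG1} and \cite[Theorem 1.11]{CG2}, and the stationarity of $\cL_1(x)+x^2/2$ \cite[Proposition 1.4]{ACQ}. The general case is in \cite[Appendix B]{Wu23} and is also an input to \cite{Wu21}. We reprove it in Appendix~\ref{sec:tail}.

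\subsection{Monotonicity and the Cameron--Martin formula}
Since $\Ham_t$ is increasing, the definition of $W$ gives
\begin{equation}\label{eq:mono}
W(f+g)\geq W(f)\qquad\text{whenever } g_1\geq g_2\geq\dots\geq g_k\geq0\text{ on }[a,b].
\end{equation}

By a \emph{shift} we mean a continuous, piecewise polynomial function $g$ on $[a,b]$ with $g(a)=g(b)=0$. For continuous $f$, put $\langle g,f\rangle:=\int_a^bg'\,df$, a Riemann--Stieltjes integral. It vanishes when $f$ is affine. For $k$-tuples, put $\langle h,f\rangle:=\sum_j\langle h_j,f_j\rangle$. If $h$ is a $k$-tuple of shifts and $F\geq0$ is Borel, the Cameron--Martin formula reads
\begin{equation}\label{eq:CM}
\E_\free[F(B+h)]=\E_\free\big[F(B)\,e^{\langle h,B\rangle-\frac12\langle h,h\rangle}\big].
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
In this section we use nothing about $\cL$ except \eqref{eq:Gibbs} and the bounds \eqref{eq:tail} for $j\leq k$.

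Let $T>0$ and $[a,b]=[-T,s+T]$. Let $\phi$ be the shift that equals $1$ on $[0,s]$ and is affine on $[-T,0]$ and on $[s,s+T]$. Then
\begin{equation}\label{eq:phi}
\langle\phi,f\rangle=T^{-1}\big(f(0)+f(s)-f(-T)-f(s+T)\big).
\end{equation}
Write $U_M:=\{w:\|w\|\leq M\}$.

\subsection{The core inequality}
\begin{proposition}\label{pro:core}
For all $T,M>0$ and every Borel set $A\subset U_M$,
\[
\bP\big(\cL_k^{[0,s]}\in A\big)\leq\frac{\mu(A)}{\mu(U_M)}\;\E\Big[\exp\Big(4M\sum_{j=1}^k|\langle\phi,\cL_j\rangle|\Big)\Big].
\]
\end{proposition}

\begin{proof}
Condition on $\Fext$. Extend functions in $C_{0,0}([0,s])$ by zero to $[a,b]$, and let $e_k=(0,\dots,0,1)$. Write
\[
B=Y+B_k^{[0,s]}e_k.
\]
Thus $Y$ is $B$ with the part of the $k$th curve over $[0,s]$ replaced by its chord. Under $\bP_\free$, the bridge $B_k^{[0,s]}$ has law $\mu$ and is independent of $Y$.

Let $h:=(4M\phi,\dots,4M\phi,2M\phi)$. If $w,w'\in U_M$, then $|w'-w|\leq2M\phi$, and so
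\[
0\leq 2M\phi+w'-w\leq4M\phi.
\]
Hence \eqref{eq:mono}, with $g=h+(w'-w)e_k$, gives
\[
W(Y+we_k)\leq W(Y+w'e_k+h).
\]
Take the expectation over $Y$, and integrate over $(w,w')\in A\times U_M$ with respect to $\mu\otimes\mu$. Then enlarge the range of $w'$ to the whole space and apply \eqref{eq:CM}. This yields
\[
\mu(U_M)\,\E_\free\big[\mathbbm 1\{B_k^{[0,s]}\in A\}W(B)\big]
\leq\mu(A)\,\E_\free[W(B+h)]
\leq\mu(A)\,\E_\free\big[W(B)e^{\langle h,B\rangle}\big].
\]
Divide by $Z$ and use \eqref{eq:Gibbs} on both sides:
\begin{equation}\label{eq:cond}
\bP\big(\cL_k^{[0,s]}\in A\,\big|\,\Fext\big)\leq\frac{\mu(A)}{\mu(U_M)}\,\E\big[e^{\sum_{j\leq k}\langle h_j,\cL_j\rangle}\,\big|\,\Fext\big].
\end{equation}
Taking expectations finishes the proof.
\end{proof}

\subsection{The cost of the lift}
Define
\[
\Xi:=\sum_{j=1}^k\ \sum_{x\in\{-T,\,0,\,s,\,s+T\}}|\cL_j(x)+x^2/2|.
\]
For $f(x)=-x^2/2$, the right side of \eqref{eq:phi} equals $T+s$. Therefore
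\begin{equation}\label{eq:cost}
\sum_{j=1}^k|\langle\phi,\cL_j\rangle|\leq k(T+s)+\Xi/T.
\end{equation}

\begin{lemma}\label{lem:moment}
For all $T>0$ and $\lambda\geq0$, we have $\E e^{\lambda\Xi}\leq De^{D\lambda^3}$.
\end{lemma}

\begin{proof}
By \eqref{eq:tail} and a union bound, $\bP(\Xi\geq K)\leq D_1e^{-K^{3/2}/D_1}$ for some $D_1=D_1(k)$. Integrating this tail gives $\E\exp(\Xi^{3/2}/(2D_1))\leq1+D_1$. Finally, $\lambda\Xi\leq\Xi^{3/2}/(2D_1)+4D_1^2\lambda^3$, as one sees by comparing $\Xi$ with $4D_1^2\lambda^2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
The reflection principle gives
\begin{equation}\label{eq:reflect}
\mu(\|w\|>M)\leq2e^{-M^2/(2s)}.
\end{equation}
Let $M\geq M_0:=1+2\sqrt s$, so that $\mu(U_M)\geq1/2$, and take $T=\sqrt M$. For $A\subset U_M$, Proposition~\ref{pro:core}, \eqref{eq:cost} and Lemma~\ref{lem:moment} give
\begin{equation}\label{eq:ball}
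\bP\big(\cL_k^{[0,s]}\in A\big)\leq2\mu(A)\,e^{4kM(\sqrt M+s)}\,\E e^{4\sqrt M\,\Xi}\leq De^{DM^{3/2}}\mu(A).
\end{equation}
For general $A$, apply \eqref{eq:ball} to $A\cap\{n-1\leq\|w\|<n\}$ with $M=M_0+n$. On this set $M\leq\|w\|+M_0+1$, so summing over $n\geq1$ proves \eqref{eq:density}.

Now let $R=2(s\log\varepsilon^{-1})^{1/2}$, so that $\mu(\|w\|>R)\leq2\varepsilon^2$. By the Cauchy--Schwarz inequality,
\[
\int_Ae^{D\|w\|^{3/2}}\mu(dw)\leq\varepsilon e^{DR^{3/2}}+\sqrt2\,\varepsilon\Big(\int e^{2D\|w\|^{3/2}}\mu(dw)\Big)^{1/2}.
\]
The last integral is finite by \eqref{eq:reflect}. This proves \eqref{eq:main}.
\end{proof}

\begin{remark}
The Hamiltonian entered only through \eqref{eq:mono}, which also holds when $W$ is the indicator that the curves are ordered. With the one-point tails recalled in \cite[Section 2.1]{Dau}, the same argument applies to the parabolic Airy line ensemble.
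\end{remark}

\section{Proof of Theorem~\ref{thm:BM}}\label{sec:BM}
We keep the notation of Section~\ref{sec:proof}, with $U_M$ now a subset of $C_0([0,s])$. For $w\in C_0([0,s])$, let $\widehat w$ be the continuous function on $[a,b]$ that equals $w-w(s)/2$ on $[0,s]$, vanishes at $a$ and $b$, and is affine on the two remaining intervals. Then $|\widehat w|\leq\frac32\|w\|\phi$.

Condition on $\Fext$, and put $x=\cL_k(a)$, $y=\cL_k(b)$ and $z=y-x$. Under $\bP_\free$, let
\[
\omega:=(B_k-B_k(0))|_{[0,s]},\qquad v:=B_k(0)+\omega(s)/2.
\]
The joint law of $(v,\omega)$ has a density with respect to $dv\,\mu_0(d\omega)$ proportional to
\[
\exp\Big(-\frac{(v-\omega(s)/2-x)^2+(y-v-\omega(s)/2)^2}{2T}\Big)
=\exp\Big(-\frac{(2v-x-y)^2}{4T}\Big)\exp\Big(-\frac{(z-\omega(s))^2}{4T}\Big).
\]
So $v$ and $\omega$ are independent, and the law $\nu$ of $\omega$ is $\mu_0$ reweighted by the last factor. The curve $B_k-\widehat\omega$ is a function of $v$, $B_k^{[a,0]}$ and $B_k^{[s,b]}$, and these two bridges are independent of $(v,\omega)$. It follows that $Y:=B-\widehat\omega e_k$ is independent of $\omega$.

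For $w,w'\in U_M$ we have $|\widehat{w'}-\widehat w|\leq3M\phi$. With $h:=(6M\phi,\dots,6M\phi,3M\phi)$, \eqref{eq:mono} gives $W(Y+\widehat we_k)\leq W(Y+\widehat{w'}e_k+h)$. The derivation of \eqref{eq:cond} now applies with $\nu$ in place of $\mu$. For Borel $A\subset U_M$, it gives
\[
\bP\big((\cL_k-\cL_k(0))|_{[0,s]}\in A\,\big|\,\Fext\big)\leq\frac{\nu(A)}{\nu(U_M)}\,\E\Big[\exp\Big(6M\sum_{j=1}^k|\langle\phi,\cL_j\rangle|\Big)\,\Big|\,\Fext\Big].
\]
Comparing the largest and smallest values of $d\nu/d\mu_0$ on $U_M$, we get
\[
\frac{\nu(A)}{\nu(U_M)}\leq\frac{\mu_0(A)}{\mu_0(U_M)}\exp\Big(\frac{M^2}{4T}+\frac{M|z|}{T}\Big).
\]
Here $z$ is $\Fext$-measurable and $|z|\leq sT+s^2/2+\Xi$. Also, \eqref{eq:reflect} holds for $\mu_0$. Taking $M\geq M_0$ and $T=\sqrt M$, and using \eqref{eq:cost} and Lemma~\ref{lem:moment}, we obtain
\[
\bP\big((\cL_k-\cL_k(0))|_{[0,s]}\in A\big)\leq2\mu_0(A)\,e^{DM^{3/2}}\,\E e^{7\sqrt M\,\Xi}\leq De^{DM^{3/2}}\mu_0(A).
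\]
This is the analogue of \eqref{eq:ball}, and the rest of the proof of Theorem~\ref{thm:main} is unchanged. \qed

\appendix
\section{Tail bounds for the lower curves}\label{sec:tail}
We deduce Proposition~\ref{pro:tail} from its case $k=1$. The plan is that of \cite{CH16,Ham,Wu23}: a curve can follow the parabola only if the next curve comes close to it, and resampling between two such places controls that next curve. Here each step follows from one identity, whose infinitesimal form is an integration by parts formula of the kind used in \cite{DS}.

Write $\beta=t^{1/3}\geq1$, $S_n=\cL_1+\dots+\cL_n$ and $V_n=e^{\beta(\cL_{n+1}-\cL_n)}$.

\begin{lemma}
Let $g$ be a shift on $[a,b]$ and let $\Fext=\Fext(n;a,b)$. Then
\begin{equation}\label{eq:id}
\E\Big[\exp\Big(\langle g,S_n\rangle-\frac n2\langle g,g\rangle+\int_a^b(1-e^{\beta g})V_n\Big)\,\Big|\,\Fext\Big]=1.
\end{equation}
If $g\geq0$ is not identically zero, then for $K>0$,
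\begin{equation}\label{eq:concave}
\bP\big(\langle g,S_n\rangle\leq-K\,\big|\,\Fext\big)\leq\exp\Big(-\frac{K^2}{2n\langle g,g\rangle}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $h=(g,\dots,g)$. Subtracting $h$ changes only the last gap, so
\[
W(f-h)=W(f)\exp\Big(\int_a^b(1-e^{\beta g})e^{\beta(\cL_{n+1}-f_n)}\Big).
\]
Apply \eqref{eq:CM} to $F=W(\cdot-h)$ and divide by $Z$ to get \eqref{eq:id}. If $g\geq0$, use \eqref{eq:id} for $-\lambda g$ with $\lambda=K/(n\langle g,g\rangle)$. The integral is then nonnegative, and Markov's inequality gives \eqref{eq:concave}.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:tail}}]
Suppose that $\cL$ is any ensemble satisfying \eqref{eq:Gibbs}, and that \eqref{eq:tail} holds for $j\leq k$. We prove \eqref{eq:tail} for $j=k+1$, with a constant depending only on $k$ and $D_0$. For each $x$, both hypotheses are preserved by the shear
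\[
\cL_j(y)\mapsto\cL_j(x+y)+xy+x^2/2\qquad(j\in\N).
\]
It therefore suffices to bound $\cL_{k+1}(0)$. Let $K\geq5$ and $R=8\sqrt K$. Call an event \emph{rare} if its probability is at most $De^{-K^{3/2}/D}$, with $D$ depending only on $k$ and $D_0$.

\medskip\noindent\underline{Step 1: the first $k$ curves.}
Let $\mathsf G$ be the event that $|\cL_j(y)+y^2/2|\leq K$ for all $j\leq k$ and $|y|\leq R$. Section~\ref{sec:proof} applies to the first $k$ curves and to their shears. So \eqref{eq:density} and \eqref{eq:reflect} give $\bP(\|\cL_j^{[m,m+1]}\|>K/4)\leq De^{-K^2/D}$ for $j\leq k$ and $m\in\mathbb Z$. Combine this with \eqref{eq:tail} at level $K/2$ at the integers, and with the bound $1/8$ for the bridge part of the parabola on a unit interval. A union bound over $O(\sqrt K)$ intervals shows that $\mathsf G^c$ is rare. On $\mathsf G$, we have $-33K\leq\cL_j\leq K$ on $[-R,R]$ for $j\leq k$.

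\medskip\noindent\underline{Step 2: the next curve comes close.}
Let $g$ be the tent function on $[0,R]$ with peak $g(R/2)=K$. Then
\[
\langle g,f\rangle=\tfrac14\sqrt K\,\big(2f(R/2)-f(0)-f(R)\big),\qquad\langle g,g\rangle=K^{3/2}/2.
\]
On $\mathsf G$, this gives $\langle g,\cL_j\rangle\geq\frac14\sqrt K(16K-4K)=3K^{3/2}$ for $j\leq k$. If also $\cL_{k+1}\leq\cL_k-K$ throughout $[0,R]$, then $e^{\beta g}V_k\leq1$ there. The exponent in \eqref{eq:id}, with $n=k$, is then at least
\[
3kK^{3/2}-kK^{3/2}/4-R\geq K^{3/2}.
\]
By Markov's inequality, this event is rare. The same argument applies on $[-R,0]$. Put $c=34(k+1)$, and let $\mathsf E$ be the event that $S_{k+1}>-cK$ at some point of $[-R,0]$ and at some point of $[0,R]$. We have shown that $\mathsf E^c$ is rare.

\medskip\noindent\underline{Step 3: the lower tail.}
Let $Q\subset[-R,R]$ be finite. For $p<0<q$ in $Q$, let $\mathsf E_{p,q}$ be the event that $p$ is the smallest and $q$ the largest point of $Q$ at which $S_{k+1}>-cK$. These events are disjoint, and $\mathsf E_{p,q}\in\Fext(k+1;p,q)$. Let $g$ be the tent function on $[p,q]$ with peak $g(0)=|p|q/(q-p)$. Then
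\[
\langle g,f\rangle=f^{[p,q]}(0),\qquad\langle g,g\rangle=g(0)\leq4\sqrt K.
\]
On $\mathsf E_{p,q}$, the inequality $S_{k+1}(0)\leq-(c+1)K$ forces $\langle g,S_{k+1}\rangle\leq-K$. Apply \eqref{eq:concave}, sum over $p$ and $q$, and let $Q$ increase to a dense set. Since the curves are continuous,
\[
\bP\big(\mathsf E\cap\{S_{k+1}(0)\leq-(c+1)K\}\big)\leq e^{-K^{3/2}/(8(k+1))}.
\]
Hence $S_{k+1}(0)\geq-DK$ outside a rare event. By the shear, the same is true of $S_{k+1}(1)$.

\medskip\noindent\underline{Step 4: the upper tail.}
Use \eqref{eq:id} with $n=k$ and $g=-\phi$, where $\phi$ is the shift of Section~\ref{sec:proof} with $s=T=1$. Suppose that $\mathsf G$ holds and $\int_0^1\cL_{k+1}\geq2K$. Then $\langle\phi,S_k\rangle\leq k(2+4K)$, and Jensen's inequality gives $\int_0^1V_k\geq e^K$. Since $1-e^{-\beta}\geq1/2$ and $\langle\phi,\phi\rangle=2$, the exponent in \eqref{eq:id} is at least
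\[
e^K/2-k(3+4K)\geq K^{3/2}-D.
\]
So this event is rare, and $\int_0^1S_{k+1}\leq(k+2)K$ outside a rare event. Finally, apply \eqref{eq:concave} on $[0,1]$ with $g(y)=y(1-y)/2$, for which
\[
\langle g,f\rangle=\int_0^1f-\frac{f(0)+f(1)}2,\qquad\langle g,g\rangle=\frac1{12}.
\]
Outside a rare event we get $S_{k+1}(0)+S_{k+1}(1)\leq2(k+3)K$. With Step 3, this gives $|S_{k+1}(0)|\leq DK$. As $|S_k(0)|\leq kK$ on $\mathsf G$, we conclude that $|\cL_{k+1}(0)|\leq DK$ outside a rare event. Rescaling $K$, and enlarging the constant to cover small $K$, completes the induction.
\end{proof}

\end{document}
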